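# Partially Ordered Hamiltonian Paths: A Classification of the Minor-Monotone Width Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Partially Ordered Hamiltonian Path Problem (POHPP) asks for a Hamiltonian path that obeys given precedence constraints, and MinPOHPP is its edge-weighted version. Their complexity has so far been determined one width parameter at a time. We determine it for all minor-monotone parameters that stay bounded when a universal vertex is added. For every such parameter, each problem is in FPT, or in XP and W[1]-hard, or para-NP-hard. For MinPOHPP, the border of XP is given by two explicit families of graphs. For POHPP, it is given by finitely many families, and the two borders differ. The algorithms use submodular minimization and 2-SAT. The weighted case rests on an uncrossing theorem for spanning pairs of disjoint paths.

## 1 Introduction

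**Hamiltonian Paths with Precedence.** In routing and scheduling, some stops have to be served before others. The path version of the TSP with such constraints is the Sequential Ordering Problem [6]. Beisegel, Ratajczak and Scheffler [4] asked how the underlying graph affects its complexity.

> **Problem 1 (POHPP).**
> **Instance:** A graph $G$ and a partial order $\pi$ on $V(G)$.
> **Question:** Does $G$ have a Hamiltonian path whose vertex order extends $\pi$?

In MinPOHPP the edges have weights, and a lightest such path is sought.

**Graph Width Parameters.** Call a graph parameter $\xi$ *admissible* if it does not increase under taking minors, and there is a computable function $h$ such that adding a universal vertex to any graph $G$ gives a value of at most $h(\xi(G))$. The second condition is also used in [3]. Treewidth, pathwidth, treedepth and the feedback vertex set number are admissible. So is the *distance to $\mathcal G$* for every minor-closed class $\mathcal G$, that is, the number of vertex deletions needed to reach $\mathcal G$. The *edge distance* is defined with edge deletions.

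**Precedence and Width.** MinPOHPP is polynomial on outerplanar graphs [4]. Beisegel, Klost, Knorr, Ratajczak and Scheffler [1] started a systematic study of width parameters. They proved that POHPP is NP-complete for pathwidth 4 and W[1]-hard for distance to path. They also showed that MinPOHPP is polynomial for pathwidth 3 and treewidth 2, in FPT for treedepth, and in XP for the feedback vertex set number. Their later papers [2, 3] treat cycles and give an XP algorithm for distance to outerplanar. These results locate individual parameters, but they do not identify the structure that makes precedence constraints hard.

**Our Contribution.** We identify this structure. A *link* is a graph $H$ with four distinct *terminals*: $a,b$ on the left and $a',b'$ on the right. The *chain* $H^k$ consists of $k$ copies of $H$, where $a',b'$ of each copy are identified with $a,b$ of the next. Two links are central:

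- $\Sigma$ is the 4-cycle with the edges $aa',ab',ba',bb'$.
- $N$ arises from the $3\times3$ grid with rows $(a,z,a')$, $(u,v,w)$, $(b,c,b')$ by replacing the edge $vc$ with the edges $uc$ and $wc$.

The *obstructions* of MinPOHPP are $\Sigma$ and $N$. The obstructions of POHPP form a finite set $\mathcal W$ of links, defined in Section 2.

**Theorem 1.1.** *Let $\mathcal G$ be a minor-closed graph class, and consider POHPP or MinPOHPP.*

1. *If there is a $k$ such that $O^k\notin\mathcal G$ for every obstruction $O$, then the problem is in XP parameterized by the distance to $\mathcal G$.*
2. *Otherwise the problem is NP-hard on graphs of edge distance at most 1 (MinPOHPP) or at most 5 (POHPP) to $\mathcal G$.*

**Theorem 1.2.** *Let $\xi$ be an admissible parameter. POHPP and MinPOHPP, parameterized by $\xi$, are each*

1. *in FPT if $\xi$ is unbounded on paths,*
2. *para-NP-hard if $\xi$ is bounded on the chains of one of the problem's obstructions,*
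3. *in XP and W[1]-hard in all other cases.*

The XP results for the feedback vertex set number and distance to outerplanar are special cases. Section 4 gives new ones, and a parameter for which POHPP is in XP while MinPOHPP is para-NP-hard.

Our reductions follow [1, 2] in sending the path through a row of gadgets twice. Guessing the path neighbors of a deleted vertex also comes from [1]. The roles of majority and submodularity are familiar from constraint satisfaction [5, 13]. The structural result closest to our uncrossing theorem is the description of vital linkages of order 2 by Mayhew, Whittle and van Zwam [9].

## 2 Preliminaries

**General Notation.** A *constraint* $(x,y)$, also written $x\prec y$, demands that $x$ comes before $y$. We allow arbitrary sets of constraints, since such a set either has a cycle or generates a partial order. An *arc* is an edge with a direction. Subpaths are written $P[x,y]$, with a round bracket if an end is omitted. The operations $\wedge$, $\vee$ and majority act coordinatewise on 0/1 vectors.

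**Links.** A *linkage* $A=(A_1,A_2)$ of a link consists of a *top path* from $a$ to $a'$ and a disjoint *bottom path* from $b$ to $b'$. It is *spanning* if it covers all vertices. A *cross* is a pair of disjoint paths from $a$ to $b'$ and from $b$ to $a'$. In a *rooted minor*, the branch set of each terminal contains the terminal of the same name. Let $N'$ be $N$ upside down, that is, with $a,a'$ and $b,b'$ exchanged. The links $N$ and $N'$ have isomorphic chains.

A *mode* specifies which of the two paths is traversed first, and a direction for each. In a given mode, a spanning linkage orders all vertices. Its *vector* is 0 on the first path and 1 on the second. A link is *wild* if, for some mode and some set of constraints, the vectors of the spanning linkages satisfying the constraints are not closed under majority.

Let $\mathcal W$ be the set of wild links that have no wild proper rooted minor. It is finite, because graphs with a fixed number of roots are well-quasi-ordered by rooted minors [12]. Testing for a fixed rooted minor takes polynomial time [11].

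**Observation 2.1.** *The link $N$ is wild.*

*Proof.* It has the spanning linkages $(auvza',\,bcwb')$, $(azvwa',\,bucb')$ and $(aza',\,buvwcb')$. Their majority has the top set $\{a,z,v,a'\}$. No top path has this vertex set, since $v$ has only one neighbor in it. ∎

**Graph Structure.** We use the Two Paths Theorem in the form stated in [7].

**Theorem 2.2** (Seymour [15], Thomassen [16]). *A link without a cross is a spanning subgraph of a graph of the following form. Take a plane graph with outer cycle $(a,a',b',b)$ in which every inner face is a triangle and every triangle is a face. For each triangle $T$, add a possibly empty clique $X_T$ that is completely joined to $T$.*

The *3-treedepth* $\mathrm{td}_3$ is the largest parameter such that $\mathrm{td}_3(\emptyset)=0$, $\mathrm{td}_3(G)\le1+\mathrm{td}_3(G-u)$ for all $u$, and $\mathrm{td}_3(G)\le\max_i\mathrm{td}_3(G_i)$ whenever $G$ is a clique-sum of $G_1$ and $G_2$ along at most two vertices. It is minor-monotone and exceeds the treewidth.

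**Theorem 2.3** (Rambaud [10, Theorem 1]). *For every $\ell$, the graphs without a $3\times\ell$ grid minor have bounded 3-treedepth.*

Every graph has an efficiently computable *Tutte decomposition* [17]. This is a tree decomposition of adhesion at most 2 in which each torso has at most three vertices or is a 3-connected minor of the graph.

**Complexity.** A Boolean relation is closed under majority if and only if it is defined by clauses of size at most 2. In that case it is determined by its projections to pairs of coordinates. If a relation $R$ is not closed under majority, then satisfiability of conjunctions of $R$-constraints and 2-clauses is NP-complete [13]. A submodular function, given by an evaluation oracle, can be minimized in polynomial time over the 0/1 vectors that satisfy given unit clauses and implications [14]. In the definitions of FPT and XP, we do not require the dependence on the parameter to be computable.

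## 3 Chains as Obstructions

### 3.1 Hardness

**Theorem 3.1.** *For $O\in\{\Sigma,N\}$, MinPOHPP is NP-hard on the graphs obtained from a chain of $O$ by adding one edge.*

*Proof.* Let $H=\Sigma^2$ or $H=N$. Then $H$ has vertices $x,y$ and an edge $e$ with three properties.

1. No spanning linkage has both $x$ and $y$ on its top path.
2. Each of $x$ and $y$ is on the top path of some spanning linkage.
3. A spanning linkage uses $e$ if and only if $y$ is on its bottom path.

For $\Sigma^2$, take the two middle vertices and $e=ax$. For $N$, take $x=u$, $y=w$ and $e=za'$. If $w$ is on the top path, then $c$ is on the bottom path and the top path ends with $vwa'$. If $u$ were on top as well, the top path would be $auvwa'$ and $z$ would be uncovered. This gives 1 and 3, and Observation 2.1 gives 2.

We reduce from Vertex Cover on a graph with vertices $1,\dots,n$. Take $H^n$, with terminals $a_i,b_i$ for $0\le i\le n$ and copies $x_i,y_i,e_i$ for $1\le i\le n$. Add the edge $a_nb_0$. The constraints are as follows.

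- (P1) $a_0$ comes first and $b_n$ comes last.
- (P2) $a_i\prec a_n\prec b_0$ for all $i<n$.
- (P3) $x_i\prec y_j$ for every edge $ij$ with $i<j$.

The new edge has weight 0, each $e_i$ has weight $n+2$, and all other edges have weight $n+1$. Thus every Hamiltonian path using the new edge is lighter than every Hamiltonian path avoiding it.

By (P1) and (P2), a solution using the new edge traverses the top paths of spanning linkages of all copies, followed by their bottom paths. Up to a constant, its weight is the size of $C=\{i: y_i\text{ is on the bottom path}\}$. If $ij$ is an edge with $i<j$ and $j\notin C$, then (P3) puts $x_i$ on top, so $i\in C$. Hence $C$ is a vertex cover.

Conversely, given a vertex cover $C$, put $x_i$ on top for $i\in C$ and $y_i$ on top for $i\notin C$. This satisfies (P1)–(P3). ∎

**Theorem 3.2.** *Let $O$ be a wild link. POHPP is NP-complete on the graphs obtained from three disjoint chains of $O$ by adding five edges.*

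*Proof.* Membership in NP is clear. Let $R$ be a set of vectors witnessing that $O$ is wild. Reversing the whole order, and every constraint with it, yields the set $\overline R$ of complemented vectors. Majority is a combination of $\wedge$ and $\vee$, so some $Q\in\{R,\overline R\}$ is not closed under $\wedge$.

Choose $\alpha,\beta\in Q$ with $\alpha\wedge\beta\notin Q$ at minimum Hamming distance. Fix all coordinates on which they agree. Let $x,y$ be coordinates where $\alpha$ has the values $(1,0)$ and $\beta$ has $(0,1)$. No $\gamma\in Q$ with the fixed values has $(0,0)$ there. Otherwise minimality would give first $\gamma\wedge\alpha\in Q$ and then $\gamma\wedge\alpha\wedge\beta=\alpha\wedge\beta\in Q$.

We reduce from the satisfiability of $R$-constraints and 2-clauses, using three kinds of gadgets.

- **Selection Gadget.** A copy of $O$ with the mode and constraints of $Q$, and with the fixed values above. For $(x,y)$ it allows $(1,0)$ and $(0,1)$, but not $(0,0)$.
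- **Constraint Gadget.** A copy of $O$ with the mode and constraints of $R$.
- **Verification Gadget.** The reversal of a selection gadget. It allows $(1,0)$ and $(0,1)$, but not $(1,1)$.

The first chain has a selection gadget for every variable $t$, with $x,y$ renamed $t^-,\bar t^{\,-}$. The second has a constraint gadget for every $R$-constraint. The third has a verification gadget for every $t$, with $x,y$ renamed $t^+,\bar t^{\,+}$.

Each chain has a first and a second path, directed according to its mode. List the first paths of the three chains and then their second paths. Join the end of each path to the start of the next by a new edge. Besides the constraints of the gadgets, we impose the following.

- (P1) The twelve ends of the six paths appear in the listed order. The first and last of them are the ends of the Hamiltonian path.
- (P2) A vertex fixed to 0 comes no later than the end of the first path of its chain. A vertex fixed to 1 comes no earlier than the start of the second. The terminals of all gadgets are fixed as their mode prescribes.
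- (P3) $l^-\prec l^+$ for every literal $l$, and $\bar l^{\,-}\prec m^+$ for every clause $l\vee m$.
- (P4) $t^-\prec s\prec t^+$ whenever vertex $s$ of a constraint gadget stands for variable $t$.

The new edges are the only edges between chains, so (P1) forces all five to be used. By (P2), every gadget is then traversed by a spanning linkage in its mode. If $s$ lies in an earlier chain than $s'$, then $s\prec s'$ says exactly that the value of $s$ is at most the value of $s'$.

At least one of $t^-,\bar t^{\,-}$ has value 1, and at most one of $t^+,\bar t^{\,+}$ does. By (P3), the vertices $l^-$ and $l^+$ have equal values, and these values form a truth assignment. By (P3) and (P4), it satisfies the formula. Conversely, a satisfying assignment selects a linkage in every gadget, and these linkages combine to a solution. ∎

### 3.2 Uncrossing

Call a link *plain* if it has none of $\Sigma,N,N'$ as a rooted minor. This property is invariant under exchanging left and right, and under exchanging top and bottom. We prove the following.

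**Theorem 3.3 (Uncrossing).** *Fix a mode of a plain link. Let $A,B$ be spanning linkages with vectors $\alpha,\beta$. Then there are spanning linkages with vectors $\alpha\wedge\beta$ and $\alpha\vee\beta$ that together use the same multiset of arcs as $A$ and $B$. Both satisfy every constraint that $A$ and $B$ both satisfy.*

**Lemma 3.4.** *A link with a linkage and a cross has $\Sigma$ as a rooted minor.*

*Proof.* Pass to a minimal rooted minor that has a linkage $A$ and a cross $(Q_1,Q_2)$, where $Q_1$ starts in $a$. Every vertex lies on both the linkage and the cross, and no edge does, since otherwise we could delete or contract something.

Let $ax$ be the first edge of $A_1$. If $x$ were on $Q_1$, we could shortcut $Q_1$ and obtain a common edge. So $x$ lies on $Q_2-b$. Likewise the first edge $by$ of $A_2$ ends on $Q_1-a$. The branch sets $Q_1[a,y)$, $Q_1[y,b']$, $Q_2[b,x)$ and $Q_2[x,a']$ form $\Sigma$. ∎

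Given spanning linkages $A,B$, let $K$ be the set of vertices on both top paths and $L$ the set of vertices on both bottom paths. Put $U_A=V(A_1)\setminus K$ and $U_B=V(B_1)\setminus K$. We call the vertices of $U_A\cup U_B$ *moving*. In $A\cup B$, no edge joins $K$ to $L$, and no edge joins $U_A$ to $U_B$. The *base* is the subgraph of $N$ induced by $u,w,b,c,b'$.

**Lemma 3.5.** *Let the plain link $H$ be the union of spanning linkages $A,B$ with $U_A,U_B\neq\emptyset$.*

1. *$H[K]$ contains an $a$–$a'$ path.*
2. *If $H-L$ is 2-connected, then there are distinct $p,q\in K\setminus\{a,a'\}$ such that the component $I$ of $H-\{p,q\}$ containing $b$ avoids $a$ and $a'$. Moreover, $H[I\cup\{p,q\}]$ has the base as a minor, with $p,q,b,b'$ in the branch sets of $u,w,b,b'$, respectively.*

*Proof.* By Lemma 3.4, $H$ has no cross, so Theorem 2.2 applies.

**Making the link planar.** Consider a nonempty set $X_T$. Each of $A,B$ covers it by one subpath with ends in $T$, its *passage*. A passage has the form $xDy$ or $xD_1zD_2y$, where $x,y,z\in T$ and $D,D_1,D_2$ are nonempty paths in $X_T$. In particular, $X_T$ lies within one of the four classes $K,L,U_A,U_B$.

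If one of the two passages has the second form, contract its $D_1$ into $x$ and its $D_2$ into $y$. Two vertices of $T$ that were joined through $X_T$ become adjacent. The new edges join vertices on a common path of one linkage. The two ends of the other passage belong to the class of $X_T$.

If both passages have the first form, contract $X_T$ to one vertex of its class, called a *center*. Centers have degree at most 3 and are pairwise non-adjacent.

The result $H^*$ is a rooted minor of $H$, drawn in a disc with $a,a',b',b$ on the boundary in this order. The linkages $A,B$ become spanning linkages of $H^*$, and we keep all notation. By the remarks above, $U_A$ and $U_B$ are still nonempty, and there is still no $K$–$L$ edge and no $U_A$–$U_B$ edge. A separator of $H^*$ that contains no center also separates in $H$.

The face of $A_1\cup B_1$ along the upper boundary of the disc has an $a$–$a'$ path in its boundary. No vertex of this path lies below $A_1$ or below $B_1$, so the path lies in $K$. If a contraction created one of its edges, then an end of that edge is an end of the other passage, and so $X_T\subseteq K$. Hence the path lifts to $H[K]$, which proves 1.

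Now let $H-L$ be 2-connected, and put $M=H^*-L$. The two top paths cover $M$, so a cut vertex of $M$ separates $a$ from $a'$. It must therefore be a center. On one side this center has a single neighbor. That neighbor is not a cut vertex, so it is $a$ or $a'$ and has degree 1. Contract such pendant edges, and call the resulting terminals *enlarged*. They have degree at most 2. Now $M$ is 2-connected.

The edge $aa'$ is not present. Otherwise a top path of $H$, say $A_1$, would run inside some $T\cup X_T$ with $T=\{a,a',z\}$. The passage of $B$ has an end in $\{a,a'\}$, so $X_T\subseteq K$ and $U_A=\{z\}$. This passage then joins $a$ to $a'$, which gives $U_B=\emptyset$, a contradiction.

**The lower boundary.** The outer cycle of $M$ consists of an upper $a$–$a'$ path, which has an inner vertex, and a lower one, $P$. All vertices below $P$ belong to $L$, and every edge below $P$ has an end below $P$. A *run* is a maximal subpath of $P$ consisting of moving vertices. Each run lies in $U_A$ or in $U_B$.

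**Claim 3.6.** *A subpath of $A_2$ or $B_2$ with no vertex below $P$ meets at most one run.*

*Proof.* Otherwise some subpath of it goes above $P$ from one run to another. A vertex of $K$ lies on $P$ between these runs. Both top paths reach this vertex without going below $P$, so both meet the subpath. But the subpath is disjoint from one of them. ◁

The bottom paths start and end below $P$. Hence there are runs in both $U_A$ and $U_B$, and every run has two distinct neighbors below $P$. If we contract the runs, each bottom path yields a $b$–$b'$ walk on and below $P$ that visits every vertex below $P$ exactly once. Each run is avoided by one of these two walks.

Let $m$ and $m'$ be the first and last moving vertices on $P$. There is a vertex of $K$ on $P$ between them. For any such vertex $v$, put $\lambda=P[m,v)$ and $\rho=P(v,m']$.

**Claim 3.7.** *The sets $\lambda,\rho$ and three sets of vertices below $P$ are the branch sets of $u,w,b,c,b'$ in a model of the base, with $b,b'$ in their own branch sets.*

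*Proof.* Let $F$ consist of the part below $P$, together with $\lambda$ and $\rho$ contracted to single vertices. It is drawn in a disc with $b,\lambda,\rho,b'$ on the boundary in this order.

We first find paths $Y_1$ from $\lambda$ to $b$ and $Y_2$ from $\lambda$ to $b'$ in $F-\rho$ that share only $\lambda$. Suppose there are none. By Menger's theorem, there is a vertex $r$ below $P$ such that the set $\Omega$ of vertices below $P$ reachable from $\lambda$ in $F-\rho-r$ contains neither $b$ nor $b'$. Every run has two neighbors below $P$, so $\Omega\ne\emptyset$.

Let $x$ be the last run that lies in $\lambda$ or has a neighbor in $\Omega$. If $x$ lies in $\rho$, take a path from $\lambda$ through $\Omega$ to $x$. Add to $\Omega$ all vertices other than $r$ that lie strictly between this path and $P$. By planarity, every edge below $P$ that leaves the union of $\Omega$ and the runs before $x$ ends in $r$ or in $x$. The walk that avoids $x$ starts and ends outside this union, and it visits $\Omega$. It therefore passes $r$ twice, a contradiction.

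Symmetrically, $F-\lambda$ has paths $Y_1'$ from $\rho$ to $b'$ and $Y_2'$ from $\rho$ to $b$ that share only $\rho$.

Let $Y$ be a $\lambda$–$b$ path in the boundary of the face of $F$ along the disc boundary between $\lambda$ and $b$. Define the $\rho$–$b'$ path $Y'$ symmetrically. Suppose that $Y$ met $Y_2$ in a vertex other than $\lambda$. A curve through the face to that vertex, continued along $Y_2$ to $b'$, would separate $\lambda$ from $b$. So $Y_1$ would meet $Y_2-\lambda$, which it does not. Likewise $Y'$ meets $Y_2'$ only in $\rho$. A common vertex of $Y$ and $Y'$ would lie on every path from $\{\lambda,\rho\}$ to $\{b,b'\}$, hence on all of $Y_1,Y_2,Y_1',Y_2'$. So $Y$ and $Y'$ are disjoint.

Follow $Y_2$ from $\lambda$ to its first vertex on $Y'$, and follow $Y_2'$ from $\rho$ to its first vertex on $Y$. By the cyclic order of $b,\lambda,\rho,b'$, these two paths share an inner vertex. Their inner vertices form the branch set of $c$. The branch sets of $b$ and $b'$ are $Y-\lambda$ and $Y'-\rho$. ◁

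**Finding the separator.** Let $Z$ be the component of $H^*-V(P)$ that contains the inner vertices of the upper path. It has no neighbor $v\in K$ between $m$ and $m'$. Otherwise $P[a,m)$, $Z$, $P(m',a']$, $\{v\}$ and the sets of Claim 3.7 would form a rooted $N$.

Fix $v\in K$ on $P$ between $m$ and $m'$. Let $p$ and $q$ be the nearest neighbors of $Z$ on $P$ before and after $v$. A $p$–$q$ path through $Z$ bounds a disc together with $P[p,q]$. A path that starts in $v$, avoids $p,q$ and does not go below $P$ can neither meet $Z$ nor leave this disc. Hence both top paths contain $p$ and $q$, so $p,q\in K$. It follows that $p$ precedes $m$ and $q$ follows $m'$.

Vertices below $P$ are adjacent to $P$ only in runs. Thus the component of $H^*-\{p,q\}$ containing $v$ contains $b$ and avoids $Z$, $a$ and $a'$. Since $A_1$ covers $Z$, we have $\{p,q\}\neq\{a,a'\}$.

Suppose that $p$ is a center or an enlarged terminal. It has a neighbor in $Z$ and, unless it is $a$, a predecessor on $P$. So its successor on $P$ is its only neighbor in the component of $v$. Both top paths contain this successor, and we take it as the new $p$. Treat $q$ in the same way.

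Now $\{p,q\}$ separates $b$ from $a,a'$ in $H$. If $p=a$, both top paths start into $I$, and then $q$ is a cut vertex of $H-L$. Hence $p\ne a$, and similarly $q\neq a'$.

Finally, extend $\lambda$ and $\rho$ along $P$ to $p$ and $q$, and undo the contractions in the model of Claim 3.7. Only the branch sets containing $p$ and $q$ can leave $I\cup\{p,q\}$, and their parts outside can be dropped. ∎

We uncross the two paths separately. A path *respects* a pair $(x,y)$ if it avoids $y$ or visits $x$ before $y$.

**Lemma 3.8.** *Let $A,B$ be spanning linkages of a plain link $H$. There are $a$–$a'$ paths $C$ and $D$ with vertex sets $K\cup U_A\cup U_B$ and $K$ that together use the same multiset of arcs as $A_1$ and $B_1$. They respect every pair that $A_1$ and $B_1$ both respect.*

This lemma, together with its mirror images, implies Theorem 3.3 for the same link. Indeed, a spanning linkage satisfies $x\prec y$ exactly if its first path respects $(x,y)$ and its reversed second path respects $(y,x)$. Apply the lemma to the two first paths and to the two reversed second paths. Then combine the large path of each pair with the small path of the other.

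*Proof of Lemma 3.8.* We use induction on $|V(H)|$, so Theorem 3.3 is available for smaller links. We may assume that $H=A\cup B$. If $U_A$ or $U_B$ is empty, then $A_1$ and $B_1$ themselves will do. Otherwise Lemma 3.5 applies. Below, $(x,y)$ is a pair respected by $A_1$ and $B_1$, with $y\notin L$. Then $x\notin L$, and $y\in K$ implies $x\in K$.

**Case 1: $H-L$ has a cut vertex $z$.** Then $z\in K$, and it splits both top paths into a left and a right half. Take an $a$–$a'$ path in $H[K]$ and contract its part from $z$ to $a'$. Delete the other vertices of $K$ and the other top edges on the right. Suppress the moving vertices of the right side on their bottom paths.

This gives a smaller rooted minor with two spanning linkages whose top paths are the left halves. Uncross these by induction, and do the same on the right. Concatenate the two large paths to $C$ and the two small paths to $D$.

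If $x$ and $y$ lie on the same side, the pair is respected by induction. Otherwise $x$ is on the left and $y$ is on the right. Then $C$ respects the pair, and so does $D$, because $y\in K$ implies $x\in K$.

**Case 2: $H-L$ is 2-connected.** Take $p,q,I$ from Lemma 3.5. The set $I$ contains both bottom paths, so $J=H-I$ lies in $K$. Regard $J$ as a link with left terminals $a,a'$ and right terminals $p,q$, where $a$ is paired with $p$.

The base contains disjoint paths from $p$ to $b$ and from $q$ to $b'$. A cross of $J$ would therefore extend to a cross of $H$. So $J$ has no cross, and both top paths consist of an $a$–$p$ path in $J$, a path through $I$, and a $q$–$a'$ path in $J$. In particular, they induce spanning linkages of $J$.

We claim that $J$ is plain. Suppose that it has $N$ or $N'$ as a rooted minor. In that minor, contract the edges $za'$, $cb'$ and $vw$ (or their mirror images). This shows that $J$ has a rooted minor with the edges $ap$ and $a'q$ and with two adjacent new vertices, one adjacent to $a,a'$ and the other to $p,q$. Together with the base, this is a rooted $N$ in $H$, a contradiction.

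Apply Theorem 3.3 to $J$, in the mode that first goes from $a$ to $p$ and then from $q$ to $a'$. We obtain a linkage $E^+$ whose first path covers the union of the two old first paths, and a linkage $E^-$ whose first path covers their intersection.

The link $H[I\cup\{p,q\}]$ with terminals $p,b,q,b'$ is a smaller rooted minor of $H$. Induction gives $p$–$q$ paths $C'$ and $D'$ in it. Insert $C'$ into $E^+$ to get $C$, and $D'$ into $E^-$ to get $D$.

Pairs inside $J$ or inside $I\cup\{p,q\}$ are respected by induction. Two situations remain.

- Let $x\in V(J)\setminus\{p,q\}$ and $y\in I$. Then $x$ precedes $p$ on every old top path that contains $y$. So $x$ is on the first path of $E^+$, and also on that of $E^-$ if $y\in K$.
- Let $x\in I$ and $y\in V(J)\setminus\{p,q\}$. Then $x\in K$, and $y$ follows $q$ on both old top paths. So $y$ is on the second paths of both $E^+$ and $E^-$.

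In both situations $C$ and $D$ respect $(x,y)$. ∎

This completes the proof of Theorem 3.3.

### 3.3 Algorithms

For the induction we solve a more general problem.

> **Problem 2 (Ordered Routing).**
> **Instance:** A graph with integer costs on its arcs, a set of constraints, and terminal pairs $(s_1,t_1),\dots,(s_\ell,t_\ell)$, where $s_i=t_i$ is allowed.
> **Task:** Find disjoint $s_i$–$t_i$ paths, called *strands*, that cover all vertices and whose concatenation satisfies the constraints. Minimize their total cost.

Trying all pairs of ends reduces (Min)POHPP to the case $\ell=1$.

**Theorem 3.9.** *Let $\mathcal O=\{\Sigma,N,N'\}$, or let $\mathcal O=\mathcal W$ and all costs be zero. For fixed $k$ and $\ell$, Ordered Routing is solvable in polynomial time on graphs that have no minor $O^k$ with $O\in\mathcal O$.*

*Proof.* In both cases the graph has no $N^k$ minor, since $N$ has a rooted minor in $\mathcal W$ by Observation 2.1. The $3\times5$ grid, with its corners as terminals, has $N$ as a rooted minor. To see this, let $u$ and $w$ be the first two and the last two vertices of the middle row, let $z$ be the middle vertex of the top row, and let $c$ be the three inner vertices of the bottom row. Thus the $3\times5k$ grid is excluded, and Theorem 2.3 bounds the 3-treedepth in terms of $k$.

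Let $\mathcal T_2$ be the class of edgeless graphs. For $d\geq3$, let $\mathcal T_d$ be the class of graphs of 3-treedepth at most $d$. We prove the theorem for graphs in $\mathcal T_d$, for all $\ell$, by induction on $d$. The case $d=2$ is trivial.

The algorithm makes a bounded number of guesses, each among polynomially many options. Here *bounded* means bounded in terms of $d,k,\ell$. It discards infeasible branches and returns the best result. It uses two operations that preserve the optimum over all branches.

- **Isolating a vertex.** Guess its strand, its predecessor and its successor. Charge the arcs to these neighbors, delete its edges, and make it a strand of its own. The old strand splits into at most three consecutive strands.
- **Cutting an edge of a tree decomposition.** Assume that every graph edge is assigned to one node. For each vertex of the adhesion set, guess on which sides its entering and leaving edges lie. If the sides differ, guess its strand, give each side a copy of the vertex with the same constraints, and split the strand there. Otherwise keep the vertex on one side only. The two sides become disjoint graphs.

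The current graph is always a disjoint union of *parts*, each a minor of the input graph. Initially there is one part, which is *open at level $d$*. Steps 1–3 replace an open part of level $j\geq3$, which belongs to $\mathcal T_j$, by a bounded number of finished parts and open parts of level $j-1$. Parts of level 2 consist of one-vertex strands and are finished.

**Step 1: Decomposing a part.** Compute its Tutte decomposition. A 3-connected torso belongs to $\mathcal T_j$ and is not a clique-sum of smaller graphs along at most two vertices. Hence $j\geq4$, and deleting a suitable vertex of the torso leaves a graph in $\mathcal T_{j-1}$. Conversely, this condition on the torsos implies membership in $\mathcal T_j$. So such vertices can be found recursively in polynomial time.

Assign every edge and every terminal to one node whose bag contains it. A *node graph* consists of a bag and the edges assigned to it. We will add vertices adjacent to the two ends of a torso edge, which amounts to clique-sums with triangles. Even then, every node graph has at most three vertices whose deletion leaves a graph in $\mathcal T_{j-1}$. For a small torso, delete all its original vertices.

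By isolating these vertices and using induction, we can solve in polynomial time every instance with at most two strands on a subgraph of a node graph. We call these *node instances*.

**Step 2: Removing dead ends.** Take a leaf with no assigned terminal, and let $D$ be the set of vertices that occur only in its bag. If $D=\emptyset$, merge the leaf into its neighbor. Otherwise a solution must cover $D$ by one subpath between the two vertices $x,y$ of the adhesion set. Solve the node instance for each direction, with the constraints inside $D\cup\{x,y\}$.

Replace $D$ by one vertex $g$ adjacent to $x$ and $y$, which inherits the constraints between $D$ and the other vertices. The two optima become the costs of the arcs from $x$ to $g$ and from $y$ to $g$. The arcs leaving $g$ are free. If only the direction from $x$ to $y$ is feasible, add $x\prec g$, and symmetrically for the other direction. Merge the leaf into its neighbor. Repeat this as long as possible.

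Now *mark* the nodes that have an assigned terminal or degree at least 3. Their number is bounded. Whenever a node is marked, here or later, we cut its incident tree edges and isolate its at most three special vertices. It then becomes an open part of level $j-1$.

**Step 3: Processing the segments.** The unmarked nodes form a bounded number of paths, which we call *segments*. Consider a segment with nodes $1,\dots,n$ and adhesion sets $S_0,\dots,S_n$, including the two that were cut. All its terminals lie in $S_0\cup S_n$. Move one-vertex strands into parts of their own. At most two strands remain.

A *through strand* has one end in $S_0$ and the other in $S_n$. It uses the nodes in monotone order, since otherwise it would contain three vertices of some $S_i$. There are three cases.

*One strand.* We compute its optimal cost under the constraints inside the segment, and the part is finished. If both ends lie in $S_0$, or both in $S_n$, assign them to the node at that end and apply Step 2 until one node remains. For a through strand, use dynamic programming along the segment. The state at $S_i$ is the vertex where the strand crosses, together with the side on which the other vertex of $S_i$ is visited. The state determines the set of visited vertices, which must be closed under predecessors. Each transition is a node instance.

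*Two strands, one with both ends in $S_0$.* Guess and mark the last node $i$ in which this strand has an edge. The strand contains both vertices of $S_{i-1}$, so the other strand has no edge before node $i$. Each of the two remaining segments thus contains pieces of only one original strand. If it contains two pieces, they are through strands. So this case does not recur.

*Two through strands.* Guess and mark fewer than $k|\mathcal O|$ nodes. Keep the branch only if no remaining segment with two strands, viewed as a link, has a rooted minor in $\mathcal O$. These segments are finished, and we call them *bands*. Remaining segments with one strand are handled as above.

To see that a correct guess exists, fix a solution. Its two strands label the two vertices of every $S_i$. Scan the nodes from left to right. As soon as the current interval forms a link with a rooted minor in $\mathcal O$, mark its last node and start a new interval. If $k|\mathcal O|$ nodes were marked, then $k$ intervals would contain the same $O$. Contracting the other intervals along the two strands would give an $O^k$ minor.

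**Step 4: Solving the finished instance.** Every part is now a band or a single strand of known optimal cost. Give each vertex of a band a Boolean variable, which is 0 on the earlier strand of the band and 1 on the later one. Call a constraint *local* if its vertices lie in the same one-strand part or in a common bag of a band.

Consider a non-local constraint $x\prec y$. Its truth depends only on the strands of $x$ and $y$. Indeed, if they share a strand, then monotonicity and the order of their bags decide it. More precisely, it says $\tau_x<\tau_y$, where $\tau_y$ is the index of the strand of $y$, and $\tau_x$ is the index of the strand of $x$ shifted by $\pm\frac13$ to break the tie correctly. Both numbers increase with the respective variable. Hence the constraint is a relation on at most two variables that is closed under $\wedge$ and $\vee$.

For a band $H$ and a vector $\alpha$, let $f_H(\alpha)$ be the least cost of a spanning linkage with vector $\alpha$ that satisfies the local constraints. It is $\infty$ if there is no such linkage.

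We can minimize $f_H$ in polynomial time, with any set of variables fixed, by dynamic programming along the band. The state at $S_i$ says which of its vertices is on the earlier strand. A transition is a node instance with two strands, in which a fixed value is expressed by a constraint with a terminal. In particular, we can evaluate $f_H$ and compute all binary projections of the set where it is finite.

Suppose that $\mathcal O=\mathcal W$. Then no band is wild, so the set where $f_H$ is finite is closed under majority. It is therefore defined by its binary projections. Together with the non-local constraints, these form an instance of 2-SAT.

Suppose that $\mathcal O=\{\Sigma,N,N'\}$. Then every band is plain, and Theorem 3.3 gives
$$f_H(\alpha\wedge\beta)+f_H(\alpha\vee\beta)\le f_H(\alpha)+f_H(\beta).$$
Thus the binary projections, like the non-local constraints, are closed under $\wedge$ and $\vee$. They can be written as unit clauses and implications. We minimize the submodular function $\sum_H f_H$ subject to these. ∎

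## 4 Minor-Monotone Parameters

*Proof of Theorem 1.1.* Suppose that $\mathcal G$ omits all the chains $O^k$. The chain $O^{(t+1)(k+1)}$ contains $t+1$ disjoint copies of $O^k$. It is therefore not a minor of any graph at distance $t$ from $\mathcal G$, and Theorem 3.9 applies. The algorithm can find the smallest suitable chain length by minor tests.

Otherwise, since there are finitely many obstructions, $\mathcal G$ contains all chains of one of them. It then also contains disjoint unions of these chains. Apply Theorem 3.1 or 3.2. ∎

*Proof of Theorem 1.2.* If $\xi$ is unbounded on paths, then a bound on $\xi$ excludes long paths and so bounds the treedepth. The FPT algorithm of [1] applies.

A graph with one added edge is a minor of the graph with an added universal vertex. So if $\xi$ is bounded on the chains of an obstruction, it is bounded on the instances of Theorem 3.1 or 3.2.

In the remaining case, a bound on $\xi$ excludes a chain of every obstruction, and Theorem 3.9 gives membership in XP. A graph at distance $t$ from a path is a subgraph of a path with $t$ universal vertices. Since $\xi$ is bounded on paths, its value on this graph is bounded by a computable function of $t$. The W[1]-hardness for distance to path [1] therefore carries over. ∎

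By Observation 2.1 and Theorem 3.2, the chains of $N$ are hard for both problems. So the two problems can differ only for parameters that are bounded on the chains of $\Sigma$.

**Corollary 4.1.** *MinPOHPP is in XP parameterized by distance to treewidth 2, by elimination distance to treewidth 2, and by the 2-treedepth of [8].*

*Proof.* These parameters are minor-monotone. Long chains of $\Sigma$ and of $N$ have $K_4$ and long ladders as minors. Deleting a vertex from such a chain leaves a chain of about half the length within one component. Hence the first two parameters are unbounded on both families, and the third is unbounded by [8]. Apply Theorem 3.9. ∎

**Corollary 4.2.** *Let $\mathcal G$ be the class of graphs without the wheel with four spokes as a minor. Parameterized by the distance to $\mathcal G$, POHPP is in XP and MinPOHPP is para-NP-hard.*

*Proof.* The chain $\Sigma^k$ is a 2-clique-sum of copies of $K_4$, so it lies in $\mathcal G$. This gives the hardness.

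For the algorithm, suppose that $O$ is wild and $O^3\in\mathcal G$. Some edge joins the two paths of a spanning linkage of $O$, so contracting the outer copies shows that $O+ab+a'b'\in\mathcal G$. By Tutte's wheel theorem [17], this graph has no 3-connected minor other than $K_4$. The bags of its Tutte decomposition thus have at most four vertices.

Follow the tree path from $S_0=\{a,b\}$ to $S_n=\{a',b'\}$, and include every side branch in the node where it attaches. A spanning linkage has one vertex of each adhesion set $S_i$ on each path, which is one bit of information.

If $S_{i-1}$ and $S_i$ intersect, only one path has edges in node $i$. Otherwise the bag is $S_{i-1}\cup S_i$, and every side branch lies on the same path as its two attachment vertices. In both cases, the value of each vertex of node $i$ is a literal in one of the two bits.

Feasibility inside the node is a condition on these two bits. Every other constraint depends on two values, as in Step 4. So the feasible vectors are defined by 2-clauses, which contradicts wildness. Now apply Theorem 1.1. ∎

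Theorem 1.1 also holds for the cycle version of [2], in which the two ends of the path must be adjacent. The algorithms guess the ends, and the reductions need one more edge.

## 5 Open Problems

For minor-closed classes themselves, Theorem 1.1 leaves a gap of one edge in the weighted case and five edges in the unweighted case. Our criterion cannot close this gap, because the chains of $\Sigma$ have pathwidth 3, where MinPOHPP is polynomial [1]. Is each problem either polynomial or NP-hard on every minor-closed class?

The set $\mathcal W$ is defined by a concrete condition, but our proof that it is finite is non-constructive. An explicit list would make the unweighted classification as concrete as the weighted one.

Finally, our results do not cover dense parameters such as distance to block, which are not minor-monotone. It would be interesting to know whether submodularity gives new algorithms for them too.
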